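# Leading-order radiation-reaction Hamiltonians to all orders in spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the radiation-reaction Hamiltonian of spinning compact objects at the leading post-Newtonian order of *every* power of the spins. It holds for any number of objects, for generic orbits and spin directions, and for arbitrary spin-induced multipole moments. The known spin-orbit and spin(1)-spin(2) Hamiltonians in the ADM gauge are shown to be canonically equivalent to its lowest terms. For binary black holes, the energy loss on generic orbits follows in closed form. We also construct two further constants of the conservative motion, for any mass ratio and to all orders in spin, whose dissipative evolution is fixed by the Hamiltonian. Known energy fluxes and the known decay of the Carter constant serve as checks.

## I. Introduction

The inspiral of a compact binary is driven by gravitational radiation reaction. If the spins are misaligned, the fluxes of energy and angular momentum do not suffice to determine it, because the spins exchange angular momentum with both the orbit and the radiation. The reaction forces and torques themselves are then needed.

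Wang, Steinhoff, Zeng, and Schäfer [1] obtained the leading-order spin-orbit and spin(1)-spin(2) radiation-reaction Hamiltonians for many objects, extending the point-mass result of [2]. In the present paper this is generalized to all orders in spin. We expand in $1/c$ at fixed $\mathbf a_A=\mathbf S_A/(m_Ac)$. The leading post-Newtonian (PN) terms even in the spins then all appear at order $c^{-5}$, and the odd ones at order $c^{-6}$. Both orders are given completely by Eq. (4.6).

The binary equations of motion at the level of [1] were derived in harmonic gauge in [3]. Maia, Galley, Leibovich, and Porto [4] completed the quadratic order in spin. Morras [5] recently corrected a sign in their torque and showed its importance for eccentric precessing binaries. To our knowledge, reaction forces and torques for generic spin directions and mass ratios have not been given beyond quadratic order. For aligned spins, Bini and Di Russo [6] used balance equations to constrain an ansatz for the force at leading cubic order, and at next-to-leading linear and quadratic orders.

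Results to all orders in spin exist for the leading-order conservative dynamics of two black holes [7], for their radiation on circular orbits with aligned spins [8], and for radiative observables of weak-field scattering [9]. Our expansion scheme is that of [7, 8]. Writing the reaction in terms of multipole moments goes back to [10], and we determine the moments from the coupling to an external wave, as in [11]. The individual terms in these moments are known from flux calculations [8, 12, 13]. Here we show that, together with the conservative dynamics, they give the complete reaction on every position, momentum, and spin at all orders in spin.

The constants of motion in Sec. V B extend Carter's constant, its Newtonian analogue [14], and the effective spin of [16]. Such constants are known for spinning test bodies through quartic order in spin [15] and for comparable masses at low PN orders [16]. For scattering see [17]. The decay of the Carter constant of a test mass was calculated in, e.g., [18, 19].

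Section II sets up the formalism. A formal expression for the Hamiltonian is derived in Sec. III, and it is evaluated and compared with [1] in Sec. IV. Section V treats binary systems, and Sec. VI concludes.

We keep $G$ and $c$ unless stated otherwise, and the signature is $+2$. Labels $A,B$ denote the objects. The symmetric trace-free (STF) product of two vectors is $\mathbf x\circ\mathbf y$, and $X:Y=X_{ij}Y_{ij}$. A superscript $(n)$ denotes $n$ time derivatives. The sign $\simeq$ means equality up to a total time derivative.

## II. The formalism

### A. Spinning objects in a weak field

Each object is described by the action of [20]. It has a mass, a spin, and spin-induced $2^\ell$-poles coupled linearly to the curvature with dimensionless constants $C_\ell$. We set $C_0=C_1=1$ and $\kappa=C_2$. Black holes have $C_\ell=1$ for all $\ell$. Tidal deformation and horizon absorption are not part of the model. Define

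$$
\mathcal C=\sum_{n\ge0}\frac{(-1)^nC_{2n}}{(2n)!}(\mathbf a\cdot\nabla)^{2n},\qquad
\mathcal S=\sum_{n\ge0}\frac{(-1)^nC_{2n+1}}{(2n+1)!}(\mathbf a\cdot\nabla)^{2n}. \tag{2.1}
$$

For general $C_\ell$ these are formal power series in the spin.

The Lagrangian linearized in $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ is Eq. (3.18) of [7], with the constants restored as in Eq. (17) of [8]. Up to relative order $v^2/c^2$, it reads

$$
L=\frac m2v^2+\mathbf S\cdot\boldsymbol\Omega+\frac{\mathbf S\cdot(\mathbf v\times\dot{\mathbf v})}{2c^2}
+\frac m2\,\mathcal C\,u^\mu u^\nu h_{\mu\nu}+\frac12\,\mathcal S\,S^{\rho\mu}u^\nu\partial_\rho h_{\mu\nu}. \tag{2.2}
$$

Here $u^\mu=(c,\mathbf v)$, $S^{ij}=\epsilon_{ijk}S^k$, $S^{i0}=(\mathbf v\times\mathbf S)^i/c$, and $\boldsymbol\Omega$ is the angular velocity of the body frame. The spin $\mathbf S$ is canonical, while the worldline $\mathbf z$ belongs to the covariant spin supplementary condition.

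At fixed $\mathbf a$, the near-zone metric has the form

$$
h_{00}=-\frac{2\phi}{c^2},\qquad h_{0i}=\frac{N_i}{c^2},\qquad h_{ij}=-\frac{2\phi}{c^2}\delta_{ij}+\frac{s_{ij}}{c^3}, \tag{2.3}
$$

with $\phi$, $N_i$, and $s_{ij}$ of order $c^0$. The field-dependent part of Eq. (2.2) becomes

$$
L_h=m\,\mathcal C\Big[-\phi+\frac{\mathbf v\cdot\mathbf N}{c}\Big]
+m\,\mathcal S\Big[\frac12\mathbf a\cdot(\nabla\times\mathbf N)-\frac2c(\mathbf v\times\mathbf a)\cdot\nabla\phi\Big]+O(c^{-2}). \tag{2.4}
$$

Two consequences of this counting will be used.

(i) Every component of $h_{\mu\nu}$ is $O(c^{-2})$. Each nonlinearity of the field or matter action therefore costs a factor $c^{-2}$, whatever the power of spin. This includes spin-induced couplings quadratic in the curvature, so their coefficients do not affect our results.

(ii) Rotating the spin and the body frame by a small angle $\boldsymbol\theta$ changes $\mathbf S\cdot\boldsymbol\Omega$ by $\mathbf S\cdot\dot{\boldsymbol\theta}\simeq-mc\,\dot{\mathbf a}\cdot\boldsymbol\theta$. A term of the form $\mathbf y\cdot\dot{\mathbf a}/c$ is thus removed by $\boldsymbol\theta=\mathbf y/(mc^2)$, which changes the other terms only at order $c^{-2}$. Hence $\mathbf a$ may be held constant when terms of order $1/c$ in the Lagrangian are integrated by parts. This also justifies the omission in Eq. (2.2) of curvature terms in which $h_{\mu\nu}$ is differentiated along the worldline, since these carry at least one factor $1/c$.

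### B. Conservative Hamiltonian

In harmonic gauge, the field Lagrangian density is $-(\nabla\phi)^2/(8\pi G)+(\partial_iN_j)^2/(32\pi G)+O(c^{-2})$. With Eq. (2.4) and $r_B=|\mathbf x-\mathbf z_B|$, the field of object $B$ is

$$
\phi=-Gm_B\Big[\mathcal C_B-\frac2c\mathcal S_B(\mathbf v_B\times\mathbf a_B)\cdot\nabla\Big]\frac1{r_B},\qquad
\mathbf N=Gm_B\Big[2\mathcal S_B\,\mathbf a_B\times\nabla-\frac4c\mathcal C_B\mathbf v_B\Big]\frac1{r_B}.
$$

Inserting it into Eq. (2.4) for object $A$ gives the pair Lagrangian $-\mathrm{Re}\,\Psi_{AB}+(\mathbf v_A-\mathbf v_B)\cdot\mathbf W_{AB}/c$, where

$$
\begin{aligned}
\Psi_{AB}&=-Gm_Am_B\,(\mathcal C_A+i\mathcal S_A\,\mathbf a_A\cdot\nabla)(\mathcal C_B+i\mathcal S_B\,\mathbf a_B\cdot\nabla)\frac1r,\\
\mathbf W_{AB}&=2Gm_Am_B\,(\mathbf a_A\mathcal S_A\mathcal C_B+\mathbf a_B\mathcal S_B\mathcal C_A)\times\nabla\frac1r .
\end{aligned} \tag{2.5}
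$$

Both are functions of $\mathbf r=\mathbf z_A-\mathbf z_B$, and $\nabla\times\mathbf W_{AB}=2\nabla\,\mathrm{Im}\,\Psi_{AB}$.

The shift $\mathbf z=\hat{\mathbf z}-\mathbf v\times\mathbf a/(2c)$ cancels the acceleration term in Eq. (2.2). A Legendre transformation then gives

$$
H^{\rm c}=\sum_A\frac{\mathbf p_A^2}{2m_A}+\sum_{A<B}\mathrm{Re}\,\Psi_{AB}(\mathbf z_A-\mathbf z_B)+O(c^{-2}), \tag{2.6}
$$

$$
\mathbf z_A=\hat{\mathbf z}_A-\frac{\mathbf P_A\times\mathbf a_A}{2m_Ac},\qquad
\mathbf p_A=\mathbf P_A-\frac1c\sum_{B\ne A}\mathbf W_{AB}. \tag{2.7}
$$

The nonvanishing Poisson brackets are $\{\hat z_A^i,P_A^j\}=\delta_{ij}$ and $\{S_A^i,S_A^j\}=\epsilon_{ijk}S_A^k$. For two black holes, this is the dynamics of [7].

## III. Radiation-reaction Hamiltonians up to order $c^{-6}$

### A. Interaction Hamiltonian and wave equation

Consider the system in a weak gravitational wave $h^{\rm TT}_{ij}$ whose wavelength is much larger than the system. Up to a redefinition of the matter variables, the wave couples through its curvature and the derivatives of the curvature at the origin [11]:

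$$
H^{\rm int}=\frac12\,\mathcal E:I-\frac23\,\mathcal B:J+(\ell\ge3), \tag{3.1}
$$

$$
\mathcal E_{ij}=-\frac12\ddot h^{\rm TT}_{ij}\Big|_{\mathbf x=0},\qquad
\mathcal B_{ij}=-\frac c2\,\epsilon_{ikl}\partial_k\dot h^{\rm TT}_{lj}\Big|_{\mathbf x=0}. \tag{3.2}
$$

Equation (3.1) defines the STF phase-space functions $I$ and $J$. Our $J$ is the usual current quadrupole divided by $c$. With this normalization, Eq. (2.4) shows that the mass and current moments of every rank are $O(c^0)$.

The free Lagrangian density is $c^2[(\dot h^{\rm TT}_{ij})^2-c^2(\partial_kh^{\rm TT}_{ij})^2]/(64\pi G)$. The quadrupole couplings then give

$$
\Box h^{\rm TT}_{ij}=-\frac{8\pi G}{c^4}\,\delta^{{\rm TT}kl}_{ij}\Big[\ddot I_{kl}+\frac{4c}3\epsilon_{kmn}\dot J_{nl}\partial_m\Big]\delta(\mathbf x), \tag{3.3}
$$

where $\delta^{\rm TT}$ is the transverse-traceless projector.

### B. Near-zone field

The reaction is exerted by half the difference of the retarded and advanced solutions. For $\Box h=-4\pi q(t)\delta(\mathbf x)$, this half-difference is $-c^{-1}\langle\dot q(t-\mathbf n\cdot\mathbf x/c)\rangle$, with the average taken over unit vectors $\mathbf n$. On each plane wave, $\delta^{\rm TT}$ becomes the algebraic projector $\mathcal P(\mathbf n)$. Writing $(\mathbf n\times J)_{ij}=\epsilon_{ikl}n_kJ_{lj}$, we obtain

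$$
h^{\rm rr}=-\frac{2G}{c^5}\Big\langle\mathcal P\Big[I^{(3)}-\frac43\,\mathbf n\times J^{(3)}\Big](t-\mathbf n\cdot\mathbf x/c)\Big\rangle . \tag{3.4}
$$

On STF tensors $\langle\mathcal P\rangle=2/5$ and $\mathbf n\times\mathcal P(\mathbf n\times J)=-\mathcal PJ$. Terms odd in $\mathbf n$ average to zero. Equation (3.2) therefore yields

$$
\mathcal E=\frac{2G}{5c^5}I'^{(5)},\qquad \mathcal B=-\frac{8G}{15c^5}J'^{(5)}. \tag{3.5}
$$

As in [1, 2], a prime marks matter variables that enter through the field. They count as explicit functions of time and are identified with the unprimed variables only after the Poisson brackets have been taken.

### C. Radiation-reaction Hamiltonians

By rotational invariance, a moment of rank $\ell$ reacts only on moments of the same rank. Each additional rank brings one spatial derivative of the wave at emission and one at absorption. Its contribution is thus $O(c^{-2\ell-1})$, and all ranks $\ell\ge3$ are $O(c^{-7})$. Nonlinear propagation starts with the tail, at order $c^{-8}$. Hence

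$$
H^{\rm rr}=\frac G{c^5}\Big[\frac15\,I:I'^{(5)}+\frac{16}{45}\,J:J'^{(5)}\Big]+O(c^{-7}). \tag{3.6}
$$

The time derivatives are to be eliminated using $H^{\rm c}$. It remains to find $I$ and $J$ through order $1/c$.

## IV. Calculation of the Hamiltonians

### A. The quadrupole couplings

In the TT gauge the wave is not of the form (2.3), and integrals over nonlinear field terms are required [1]. We avoid them by changing the gauge in the near zone. For a metric (2.3) with $\nabla\cdot\mathbf N=O(1/c)$, the linearized vacuum equations through relative order $1/c$ are

$$
\Delta\phi=0,\qquad\nabla\times(\nabla\times\mathbf N)=-\frac4c\nabla\dot\phi,\qquad R_{ij}[s]=\partial_{(i}\dot N_{j)},
$$

where $R_{ij}[s]$ is the linearized spatial Ricci tensor. They are solved by

$$
\phi=\frac12\mathbf x\cdot\mathcal E\mathbf x,\qquad
\mathbf N=-\frac23\,\mathbf x\times\mathcal B\mathbf x-\frac4{3c}\dot\phi\,\mathbf x,\qquad
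s_{ij}=\frac12x_{(i}\dot N_{j)}. \tag{4.1}
$$

This is the quadrupolar tidal field in Regge–Wheeler gauge (cf. [21]). Its curvature at the origin is $(\mathcal E,\mathcal B)$ and it has no octupole part, so it represents the quadrupolar wave to the required order.

By observation (i), the coupling of the system to this field is the sum of the one-body terms (2.4), up to relative order $c^{-2}$. Since $\nabla\times\mathbf N=2\mathcal B\mathbf x+\frac4{3c}\mathbf x\times\dot{\mathcal E}\mathbf x$, both brackets in Eq. (2.4) are polynomials of degree two. The series (2.1) therefore terminate. The octupole term vanishes as well, because

$$
(\mathbf a\cdot\nabla)^2\,\mathbf a\cdot(\mathbf x\times\dot{\mathcal E}\mathbf x)=2\,\mathbf a\cdot(\mathbf a\times\dot{\mathcal E}\mathbf a)=0 .
$$

Without any truncation in spin, we are left with

$$
\begin{aligned}
\frac{L_h}m={}&-\frac12(\mathbf z\cdot\mathcal E\mathbf z-\kappa\,\mathbf a\cdot\mathcal E\mathbf a)+\mathbf a\cdot\mathcal B\mathbf z-\frac2c(\mathbf v\times\mathbf a)\cdot\mathcal E\mathbf z\\
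&+\frac2{3c}\Big[(\mathbf z\times\mathbf v)\cdot\mathcal B\mathbf z+\kappa(\mathbf v\times\mathbf a)\cdot\mathcal B\mathbf a-(\mathbf z\times\mathbf a)\cdot\dot{\mathcal E}\mathbf z\Big].
\end{aligned} \tag{4.2}
$$

We integrate the last term by parts, using observation (ii). To first order in the wave, $H^{\rm int}=-\sum_AL_{h,A}$. Comparison with Eq. (3.1) gives

$$
\begin{aligned}
I&=\sum_Am\Big[\mathbf z\circ\mathbf z-\kappa\,\mathbf a\circ\mathbf a+\frac8{3c}\mathbf z\circ(\mathbf v\times\mathbf a)-\frac4{3c}\mathbf v\circ(\mathbf z\times\mathbf a)\Big],\\
J&=\sum_Am\Big[\frac32\mathbf z\circ\mathbf a+\frac1c\mathbf z\circ(\mathbf z\times\mathbf v)+\frac\kappa c\,\mathbf a\circ(\mathbf v\times\mathbf a)\Big],
\end{aligned} \tag{4.3}
$$

where the label $A$ is understood on all quantities. In the canonical variables of Eq. (2.7),

$$
I=\sum_A\Big[m\,\hat{\mathbf z}\circ\hat{\mathbf z}-\kappa m\,\mathbf a\circ\mathbf a+\frac5{3c}\hat{\mathbf z}\circ(\mathbf P\times\mathbf a)-\frac4{3c}\mathbf P\circ(\hat{\mathbf z}\times\mathbf a)\Big], \tag{4.4}
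$$

$$
J=\sum_A\Big[\frac32m\,\hat{\mathbf z}\circ\mathbf a+\frac1c\hat{\mathbf z}\circ(\hat{\mathbf z}\times\mathbf P)+\frac{4\kappa-3}{4c}\,\mathbf a\circ(\mathbf P\times\mathbf a)\Big]. \tag{4.5}
$$

### B. The Hamiltonian and the equations of motion

With $\tilde\kappa=(4\kappa-3)/6$, our main result is

$$
\boxed{
\begin{aligned}
H^{\rm rr}=\sum_A\Big\{&\frac m2(\hat{\mathbf z}\cdot\mathcal E\hat{\mathbf z}-\kappa\,\mathbf a\cdot\mathcal E\mathbf a)-m\,\hat{\mathbf z}\cdot\mathcal B\mathbf a\\
&+\frac1c\Big[\frac56(\mathbf P\times\mathbf a)\cdot\mathcal E\hat{\mathbf z}-\frac23(\hat{\mathbf z}\times\mathbf a)\cdot\mathcal E\mathbf P\\
&\qquad-\frac23(\hat{\mathbf z}\times\mathbf P)\cdot\mathcal B\hat{\mathbf z}-\tilde\kappa(\mathbf P\times\mathbf a)\cdot\mathcal B\mathbf a\Big]\Big\}+O(c^{-7}).
\end{aligned}} \tag{4.6}
$$

Here $\mathcal E$ and $\mathcal B$ are given by Eqs. (3.5), (4.4), and (4.5), with time derivatives generated by Eq. (2.6). All higher powers of the spins, and all $C_\ell$ with $\ell\ge3$, enter through these derivatives.

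In $H^{\rm c}$ and $I$, the terms of order $c^0$ are even in the spins and those of order $1/c$ are odd. For $J$ it is the reverse. So the $c^{-5}$ part of Eq. (4.6) is even and the $c^{-6}$ part is odd. For rapidly rotating objects, $a\sim Gm/c^2$, the term with $n$ spins is of order $(n+\frac52)$PN for even $n$ and $(n+3)$PN for odd $n$.

The dissipative parts of the equations of motion of each object are

$$
\begin{aligned}
\dot{\hat{\mathbf z}}\big|_{\rm rr}&=\frac1c\Big[\frac56\mathbf a\times\mathcal E\hat{\mathbf z}-\frac23\mathcal E(\hat{\mathbf z}\times\mathbf a)+\frac23\hat{\mathbf z}\times\mathcal B\hat{\mathbf z}-\tilde\kappa\,\mathbf a\times\mathcal B\mathbf a\Big],\\
\dot{\mathbf P}\big|_{\rm rr}&=m(\mathcal B\mathbf a-\mathcal E\hat{\mathbf z})-\frac5{6c}\mathcal E(\mathbf P\times\mathbf a)+\frac2{3c}\Big[\mathbf a\times\mathcal E\mathbf P+\mathbf P\times\mathcal B\hat{\mathbf z}+\mathcal B(\hat{\mathbf z}\times\mathbf P)\Big],\\
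\dot{\mathbf S}\big|_{\rm rr}&=\mathbf a\times\Big\{m(\kappa\,\mathcal E\mathbf a+\mathcal B\hat{\mathbf z})+\frac1c\Big[\frac56\mathbf P\times\mathcal E\hat{\mathbf z}-\frac23\hat{\mathbf z}\times\mathcal E\mathbf P+\tilde\kappa\,\mathcal B(\mathbf P\times\mathbf a)-\tilde\kappa\,\mathbf P\times\mathcal B\mathbf a\Big]\Big\}.
\end{aligned} \tag{4.7}
$$

The spin lengths are conserved. For a binary at quadratic order in spin, Eq. (4.7) reduces to the force in Eqs. (3.8) and (3.9) of the second paper in [4], and to the torque in Eq. (26) of [5].

### C. Relation to the ADM Hamiltonians

In this subsection $c=1$ and $\mathbf u_A=\mathbf P_A/m_A$. We keep only the leading point-mass, spin-orbit, and spin(1)-spin(2) terms. In the notation of Sec. IV of [1], let $X=(\Pi_1+\Pi_2+\dot\Pi_3)^{\rm spin}$, and let $R$ be the sum of the spin-dependent $R$ integrals. The Hamiltonian of [1] can be written as

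$$
H_{\rm ADM}^{\rm rr}\simeq\frac5{16G}(\chi_{(4)}+X):(\dot\chi_{(4)}+\dot X)'+(\partial_t^{\rm ex})^3R, \tag{4.8}
$$

where $\partial_t^{\rm ex}$ acts on primed variables only. We have integrated the $\Pi_3$ term by parts and replaced $\widetilde\Pi_2+\frac{16G}5Q'$ by $\Pi_2$. The two replaced terms equal $\Pi_2$ with the prime on one or the other object of each pair. After identification of the variables, their sum therefore gives the same equations of motion.

Split Eq. (4.4) as $I=I_1+I_2$, with

$$
I_1=\sum_A\big[m\,\hat{\mathbf z}\circ\hat{\mathbf z}+\hat{\mathbf z}\circ(\mathbf u\times\mathbf S)\big],\qquad
I_2=\frac23\sum_A\big[\hat{\mathbf z}\circ(\mathbf u\times\mathbf S)-2\,\mathbf u\circ(\hat{\mathbf z}\times\mathbf S)\big].
$$

Put $r\mathbf n=\hat{\mathbf z}_A-\hat{\mathbf z}_B$ and $\mathbf u_{AB}=\mathbf u_A-\mathbf u_B$. Equation (2.6) gives

$$
\dot I_1=\sum_A\big[2\hat{\mathbf z}\circ\mathbf P+\mathbf u\circ(\mathbf u\times\mathbf S)\big]-\sum_{A}\sum_{B\ne A}\frac{4Gm_B}r\,\mathbf n\circ(\mathbf n\times\mathbf S_A),
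$$

$$
\begin{aligned}
\ddot I_1=2\sum_Ae_A+\sum_A\sum_{B\ne A}\Big\{&\frac{Gm_B}{r^2}\Big[\big(12(\mathbf n\cdot\mathbf u_{AB})\mathbf n-8\mathbf u_{AB}\big)\circ(\mathbf n\times\mathbf S_A)-8\,\mathbf n\circ(\mathbf u_{AB}\times\mathbf S_A)\\
&\qquad+\mathbf n\cdot\big((9\mathbf u_A-12\mathbf u_B)\times\mathbf S_A\big)\,\mathbf n\circ\mathbf n\Big]\\
&+\frac{3G}{r^3}\Big[\big(5(\mathbf n\cdot\mathbf S_A)(\mathbf n\cdot\mathbf S_B)-\mathbf S_A\cdot\mathbf S_B\big)\mathbf n-2(\mathbf n\cdot\mathbf S_B)\mathbf S_A\Big]\circ\mathbf n\Big\},
\end{aligned}
$$

where $e_A=m_A\mathbf u_A\circ\mathbf u_A-\sum_{B\ne A}Gm_Am_B\,\mathbf n\circ\mathbf n/(2r)$. Summing the explicit expressions in [1] gives the same terms:

$$
\chi_{(4)}+X=-\frac{4G}5\ddot I_1 . \tag{4.9}
$$

After symmetrization in each interacting pair, the spin-orbit part of $R$ in [1] is

$$
\frac{4G}{15}\sum_{A,B'}\Big[2\,\mathbf u_{B'}\cdot e_A(\mathbf d\times\mathbf S_{B'})-\mathbf d\cdot e_A(\mathbf u_{B'}\times\mathbf S_{B'})\Big]+(\text{primed}\leftrightarrow\text{unprimed}),
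$$

with $\mathbf d=\hat{\mathbf z}_A-\hat{\mathbf z}_{B'}$. The terms containing $\hat{\mathbf z}_{B'}$ form $I_2'$. Those containing $\hat{\mathbf z}_A$ form a product of the two parts of

$$
\dot J=\sum_A\Big[(\hat{\mathbf z}_A\times e_A)^{\rm STF}+\frac32\mathbf u_A\circ\mathbf S_A\Big].
$$

Here one uses $e(\mathbf x\times\mathbf y)=-(e\mathbf x)\times\mathbf y-\mathbf x\times e\mathbf y$ for STF $e$. The spin(1)-spin(2) part of $R$ is the corresponding product of two spin terms. Altogether,

$$
R=\frac G5\big(\ddot I_1:I_2'+I_2:\ddot I_1'\big)-\frac{16G}{45}\big(\dot J:\dot J'\big)^{\rm spin}. \tag{4.10}
$$

Inserting Eqs. (4.9) and (4.10) into Eq. (4.8), and moving all time derivatives to the primed factors, yields Eq. (3.6). A total time derivative in the Hamiltonian is an infinitesimal canonical transformation. This proves the equivalence for any number of objects.

## V. Losses of a binary system

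### A. Derivation of the energy loss from the Hamiltonian

Let $M=m_1+m_2$, $\mu=m_1m_2/M$, $X_A=m_A/M$, $\delta=X_1-X_2$, and

$$
\mathbf a=\mathbf a_1+\mathbf a_2,\quad \mathbf a_-=\mathbf a_1-\mathbf a_2,\quad
\boldsymbol\sigma=X_1\mathbf a_1+X_2\mathbf a_2,\quad\boldsymbol\sigma^*=X_2\mathbf a_1+X_1\mathbf a_2 .
$$

We use $\mathbf r=\mathbf z_1-\mathbf z_2$ and $\boldsymbol\pi=\mathbf p_1/m_1-\mathbf p_2/m_2$. Further, let $\psi=\Psi_{12}/\mu$ and $\mathbf f=-\nabla\psi=\mathbf g+i\mathbf b$, with $\mathbf g$ and $\mathbf b$ real. Through order $1/c$, Eq. (2.7) gives the nonvanishing brackets

$$
\{r^i,\pi^j\}=\frac{\delta_{ij}}\mu,\quad
\{r^i,r^j\}=\frac{\epsilon_{ijk}\sigma^{*k}}{\mu c},\quad
\{\pi^i,\pi^j\}=-\frac{2\epsilon_{ijk}b^k}{\mu c},\quad
\{a_A^i,a_A^j\}=\frac{\epsilon_{ijk}a_A^k}{m_Ac}. \tag{5.1}
$$

The internal energy is $\mu\varepsilon$, with $\varepsilon=\boldsymbol\pi^2/2+\mathrm{Re}\,\psi$. The conservative motion is

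$$
\mathbf v=\dot{\mathbf r}=\boldsymbol\pi+\frac{\boldsymbol\sigma^*\times\mathbf g}c,\qquad
\dot{\boldsymbol\pi}=\mathbf g-\frac2c\boldsymbol\pi\times\mathbf b,\qquad
c\,\dot{\mathbf a}_A=\mathbf t_A\equiv\frac\mu{m_A}\frac{\partial\,\mathrm{Re}\,\psi}{\partial\mathbf a_A}\times\mathbf a_A. \tag{5.2}
$$

The total momentum and the mass dipole $\sum_A(m_A\mathbf z_A+\mathbf p_A\times\mathbf a_A/c)$ commute with $\mathbf r$, $\boldsymbol\pi$, and $\mathbf a_A$ at this order. They may therefore be set to zero before brackets are taken. Both worldlines are then displaced from their Newtonian center-of-mass positions by $-\mu\,\mathbf v\times\mathbf a_-/(Mc)$, and Eq. (4.3) becomes

$$
\begin{aligned}
I&=\mu\,\mathbf r\circ\mathbf r-\sum_A\kappa_Am_A\,\mathbf a_A\circ\mathbf a_A+\frac{4\mu}{3c}\big[2\,\mathbf r\circ(\mathbf v\times\boldsymbol\sigma^*)-\mathbf v\circ(\mathbf r\times\boldsymbol\sigma^*)\big],\\
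J&=\frac{3\mu}2\,\mathbf r\circ\mathbf a_-+\frac\mu c\big[Z(\mathbf v)-\delta\,\mathbf r\circ(\mathbf r\times\mathbf v)\big],
\end{aligned} \tag{5.3}
$$

where $Z(\mathbf x)=\kappa_1\mathbf a_1\circ(\mathbf x\times\mathbf a_1)-\kappa_2\mathbf a_2\circ(\mathbf x\times\mathbf a_2)-\frac32\boldsymbol\sigma\circ(\mathbf x\times\mathbf a_-)$.

Any constant $F$ of the conservative motion changes at the rate

$$
\dot F\big|_{\rm rr}=\frac G{c^5}\Big[\frac15\{F,I\}:I^{(5)}+\frac{16}{45}\{F,J\}:J^{(5)}\Big]. \tag{5.4}
$$

Adding $d\Gamma/dt$ to $H^{\rm rr}$ changes this only by $d\{F,\Gamma\}/dt$. For $F=H^{\rm c}$, two partial integrations give $\dot H^{\rm c}\simeq-\mathcal L$, with

$$
\mathcal L=\frac{G\mu^2}{c^5}\Big[\frac15\,\mathcal I_0:\Big(\mathcal I_0+\frac2c\mathcal I_1\Big)+\frac{16}{45}\,\mathcal J_0:\Big(\mathcal J_0+\frac2c\mathcal J_1\Big)\Big]. \tag{5.5}
$$

Here $I^{(3)}=\mu(\mathcal I_0+\mathcal I_1/c)$ and $J^{(3)}=\mu(\mathcal J_0+\mathcal J_1/c)$.

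To evaluate these, let $D=\mathbf v\cdot\partial_{\mathbf r}+\mathbf g\cdot\partial_{\mathbf v}$, $\mathbf g_n=D^n\mathbf g$, and $\mathbf t_-=\mathbf t_1-\mathbf t_2$. By Eq. (5.2), $\dot{\mathbf v}=\mathbf g+\mathbf k/c$ and $\ddot{\mathbf v}=\mathbf g_1+\mathbf j/c$, where

$$
\mathbf k=\boldsymbol\sigma^*\times\mathbf g_1-2\mathbf v\times\mathbf b,\qquad
\mathbf j=D\mathbf k+\sum_A(\mathbf t_A\cdot\partial_{\mathbf a_A})\,\mathbf g .
$$

Differentiating Eq. (5.3) three times yields

$$
\begin{aligned}
\mathcal I_0={}&2\,\mathbf r\circ\mathbf g_1+6\,\mathbf v\circ\mathbf g,\qquad\qquad\mathcal J_0=\frac32\,\mathbf a_-\circ\mathbf g_1,\\
\mathcal I_1={}&2\,\mathbf r\circ\mathbf j+6\,\mathbf v\circ\mathbf k-\frac2\mu\sum_A\kappa_Am_A\,\mathbf a_A\circ D^2\mathbf t_A+4\,\mathbf g\circ(\mathbf g\times\boldsymbol\sigma^*)\\
&+\frac43\big[2\,\mathbf r\circ(\mathbf g_2\times\boldsymbol\sigma^*)-\mathbf g_2\circ(\mathbf r\times\boldsymbol\sigma^*)+5\,\mathbf v\circ(\mathbf g_1\times\boldsymbol\sigma^*)-\mathbf g_1\circ(\mathbf v\times\boldsymbol\sigma^*)\big],\\
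\mathcal J_1={}&\frac32\big[\mathbf j\circ\mathbf a_-+3\,\mathbf g\circ\mathbf t_-+3\,\mathbf v\circ D\mathbf t_-+\mathbf r\circ D^2\mathbf t_-\big]+Z(\mathbf g_2)\\
&-\delta\big[\mathbf g_1\circ(\mathbf r\times\mathbf v)+3\,\mathbf g\circ(\mathbf r\times\mathbf g)+3\,\mathbf v\circ(\mathbf v\times\mathbf g+\mathbf r\times\mathbf g_1)+\mathbf r\circ(2\mathbf v\times\mathbf g_1+\mathbf r\times\mathbf g_2)\big].
\end{aligned} \tag{5.6}
$$

For black holes, the operator in $\Psi_{12}$ is the translation $e^{i\mathbf a\cdot\nabla}$ [7]. For $r>|\mathbf a|$, put $\mathbf R=\mathbf r+i\mathbf a$ and $\rho=\sqrt{\mathbf R\cdot\mathbf R}$ with $\mathrm{Re}\,\rho>0$. Then

$$
\psi=-\frac{GM}\rho,\qquad\mathbf f=-\frac{GM\mathbf R}{\rho^3},\qquad\mathbf t_A=\frac\mu{m_A}\mathbf b\times\mathbf a_A, \tag{5.7}
$$

$$
\begin{aligned}
D\mathbf f&=-GM\Big[\frac{\mathbf v}{\rho^3}-\frac{3(\mathbf R\cdot\mathbf v)\mathbf R}{\rho^5}\Big],\\
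D^2\mathbf f&=-GM\Big[\frac{\mathbf g}{\rho^3}-\frac{6(\mathbf R\cdot\mathbf v)\mathbf v+3(v^2+\mathbf R\cdot\mathbf g)\mathbf R}{\rho^5}+\frac{15(\mathbf R\cdot\mathbf v)^2\mathbf R}{\rho^7}\Big].
\end{aligned} \tag{5.8}
$$

The sum in $\mathbf j$ equals $-[(\mathbf b\times\boldsymbol\sigma^*)\cdot\nabla]\mathbf b$. Equations (5.5)–(5.8) give the energy loss of an eccentric, precessing black-hole binary as an algebraic function of the phase-space variables.

### B. Two further constants of motion

The relative motion and the spins have five degrees of freedom. The energy and the total angular momentum supply three commuting constants. For two black holes of any mass ratio, two more are

$$
\Lambda=\mathbf a\cdot(\mathbf r\times\boldsymbol\pi)+\frac1c(2\mathbf a-\boldsymbol\sigma^*)\cdot\mathrm{Im}(\psi\mathbf R), \tag{5.9}
$$

$$
K=|\mathbf R\times\boldsymbol\pi|^2+2\mathbf a\cdot\mathrm{Im}(\psi\mathbf R)+\frac1c\Big[4\,\mathbf a\cdot(\mathbf r\times\boldsymbol\pi)\,\mathrm{Re}\,\psi-2\boldsymbol\sigma^*\cdot\mathrm{Re}(\psi\,\mathbf R\times\boldsymbol\pi)\Big], \tag{5.10}
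$$

where $|\cdot|$ is the Hermitian norm. The Appendix proves that $\{\Lambda,H^{\rm c}\}$, $\{K,H^{\rm c}\}$, and $\{\Lambda,K\}$ are $O(c^{-2})$, without expanding in the spins. Being scalars, $\Lambda$ and $K$ also commute with the total angular momentum.

Thus there are five commuting constants to the accuracy of $H^{\rm c}$. Equation (5.4), with Eqs. (5.1) and (5.3), gives the dissipative evolution of all five. The rates for $\Lambda$ and $K$ do not follow from the balance of energy and total angular momentum.

### C. Comparison with other results

We now set $G=M=c=1$.

*Spin-orbit flux.* The part of Eq. (5.5) linear in the spins is

$$
\mathcal L_{\rm SO}=\frac{8\mu^2}{15r^6}(\mathbf r\times\mathbf v)\cdot\Big[\boldsymbol\sigma\Big(27\dot r^2-37v^2-\frac{12}r\Big)+\boldsymbol\sigma^*\Big(51\dot r^2-43v^2+\frac4r\Big)\Big].
$$

This is Kidder's flux [12] for the covariant spin supplementary condition.

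*Circular orbits with aligned spins.* For black holes, Eq. (5.2) gives the frequency $\Omega^2=\rho^{-3}[1-\Omega(2a+\sigma^*)]$, with $\rho^2=r^2-a^2$. From Eq. (5.3),

$$
\mathcal L=\mu^2\Omega^6r^2\Big\{\frac{32}5r^2\Big(1+\frac83\sigma^*\Omega\Big)+\frac25a_-^2+\frac8{15}\Omega a_-\Big[\Big(a-\frac32\sigma\Big)a_--\delta\,r^2\Big]\Big\}. \tag{5.11}
$$

With $x=\Omega^{2/3}$, $2\sigma=a+\delta a_-$, and $2\sigma^*=a-\delta a_-$, this becomes

$$
\begin{aligned}
\frac{\mathcal L}{\mu^2x^5}={}&\frac{32}5-\frac85x^{3/2}(8a+3\delta a_-)+\frac25x^2(32a^2+a_-^2)\\
&-\frac4{15}x^{7/2}(16a^3+2aa_-^2+52\delta a^2a_-+\delta a_-^3)+\frac25x^4a^2(16a^2+a_-^2)\\
&+\frac2{15}x^{11/2}a^2(64a^3+aa_-^2-68\delta a^2a_--3\delta a_-^3).
\end{aligned}
$$

This is the fifth-order polynomial of [8], which provides a check at every order in spin.

*Decay of the Carter constant.* Take a nonspinning test mass orbiting a black hole with $\mathbf a=a\mathbf e_z$. Then $\boldsymbol\sigma^*=0$, and the Carter constant is $Q=K-2a^2\varepsilon-\Lambda^2/a^2$. Consider a circular orbit $r\mathbf n$ with a small vertical oscillation $z=\zeta\cos\Omega_\theta t$. Let $\rho^2=r^2-a^2$, $\beta=a^2/\rho^2$, and $\alpha=a\rho^{-3/2}$. Our approximation is exact in $\beta$ and linear in $\alpha$. Equation (5.2) gives

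$$
\Omega=\frac{1-\alpha}{\rho^{3/2}},\qquad s^2\equiv\frac{\Omega_\theta^2}{\Omega^2}=1+3\beta-4\alpha,\qquad
\varepsilon=-\frac{1-\beta+2\alpha(1+\beta)}{2\rho}.
$$

The vertical action is $A_\theta=\mu\Omega_\theta\zeta^2/2$, and $Q=2\rho^2\Omega_\theta A_\theta/\mu$.

Conservation of the total angular momentum tilts $\mathbf a$ by $-\mu(\mathbf r\times\mathbf v)_\perp$. Including this tilt, the terms of Eq. (5.3) linear in $\zeta$ are

$$
I_\zeta=2\mu r\,\mathbf e_z\circ\big[(1-a\Omega)z\,\mathbf n-a\dot z\,\mathbf e_z\times\mathbf n\big],\qquad
J_\zeta=\frac32\mu(a-\Omega r^2)\,z\,\mathbf e_z\circ\mathbf e_z .
$$

We have omitted a part of $J_\zeta$ that is of order $1/c$ and orthogonal to $\mathbf e_z\circ\mathbf e_z$.

By Eq. (5.4), a harmonic with frequency $\omega$, vertical harmonic number $k$, and power $P$ contributes $-kP/\omega$ to the average of $\dot A_\theta$. The harmonics are $\omega=\Omega\pm\Omega_\theta$ with $k=\pm1$ in $I_\zeta$, and $\omega=\Omega_\theta$ with $k=1$ in $J_\zeta$. Their sum is

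$$
\frac{\dot A_\theta}{A_\theta}=-\frac25\mu\Omega^4\Big\{r^2\Big[5+10s^2+s^4+\alpha\Big(\frac{16}3s^4-8\Big)\Big]+\frac43a^2s^4\Big\}=-\frac{32\mu}{5\rho^4}\mathcal A .
$$

Equation (5.11) gives $\dot\varepsilon=-\frac{32}5\mu\rho^{-5}\mathcal F$, and hence $d\ln(\rho^2\Omega_\theta)/dt=-\frac{32}5\mu\rho^{-4}\mathcal F/s^2$. Here

$$
\begin{aligned}
\mathcal A&=1+\frac{10}3\beta+\frac{53}{16}\beta^2+\frac{21}{16}\beta^3-\alpha\Big(\frac{43}6+\frac{50}3\beta+\frac{47}4\beta^2+\frac94\beta^3\Big),\\
\mathcal F&=(1+\beta)\Big[1+\frac{17}{16}\beta-\alpha\Big(\frac{73}{12}+\frac{13}2\beta\Big)\Big].
\end{aligned}
$$

The averaged rate, to all orders in spin, is therefore

$$
\frac{\dot Q}Q=-\frac{32\mu}{5\rho^4}\Big[\mathcal A+\frac{\mathcal F}{1+3\beta-4\alpha}\Big]. \tag{5.12}
$$

For small inclination $\iota$ one has $Q=\iota^2\Lambda^2/a^2$, with $\Lambda^2/a^2=\rho(1+\beta)[1+\beta-2\alpha(3+\beta)]$. Expanding in the spin,

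$$
\dot Q=-\frac{64\mu\,\iota^2}{5\rho^3}\Big[1-\frac{85}8\alpha+\frac{307}{96}\beta-\frac{605}{16}\alpha\beta+\frac{671}{96}\beta^2+\dots\Big].
$$

The linear and quadratic coefficients agree with the Teukolsky-equation result in Eq. (34) of [19], at zero eccentricity and small inclination. This tests the Hamiltonian for misaligned spins, independently of energy balance. We have not compared the higher coefficients, which lie beyond the order printed there.

## VI. Conclusions and outlook

Equation (4.6) is the leading-order radiation-reaction Hamiltonian at every order in spin, for any number of black holes or other objects with spin-induced multipoles. It contains the Hamiltonians of [1] and the quadratic-in-spin dynamics of [4, 5]. From cubic order on, it supplies the forces and torques for generic spin directions. For binary black holes it gives the energy loss in closed form, and it determines the dissipative evolution of five commuting constants of motion.

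The result is of leading order in each spin sector. Next-to-leading corrections, tails, and horizon absorption are not included, and for rapidly rotating objects some of these enter at lower PN order than the cubic terms found here. Likewise, $\Lambda$ and $K$ have been shown to be conserved only to the accuracy of Eq. (2.6). The next step is order $c^{-7}$, where the octupole moments and the couplings quadratic in the curvature first contribute.

## Appendix: Total time derivatives

Here $D=\boldsymbol\pi\cdot\partial_{\mathbf r}+\mathbf g\cdot\partial_{\boldsymbol\pi}$ and $\boldsymbol\partial=\partial_{\mathbf r}+i\partial_{\mathbf a}$, and a bar denotes complex conjugation. For black holes $c\,\dot{\mathbf a}=\mathbf b\times\boldsymbol\sigma^*$. By Eq. (5.2), a real function $F(\mathbf r,\boldsymbol\pi,\mathbf a)$ obeys

$$
\dot F=DF+\frac1c\Big[-2(\boldsymbol\pi\times\mathbf b)\cdot\partial_{\boldsymbol\pi}F+\boldsymbol\sigma^*\cdot\mathrm{Re}(\mathbf f\times\boldsymbol\partial F)\Big]+O(c^{-2}). \tag{A1}
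$$

From $\mathbf f=\psi\mathbf R/\rho^2$ we have $\mathbf R\times\mathbf f=0$ and $\mathbf R\cdot\mathbf f=\psi$. Also $D\psi=-\boldsymbol\pi\cdot\mathbf f$. Put $\boldsymbol\ell=\mathbf r\times\boldsymbol\pi$, $\mathbf y=\mathrm{Im}(\psi\mathbf R)$, and $\mathbf w=\mathrm{Re}(\psi\mathbf R\times\boldsymbol\pi)$. Then

$$
D\mathbf y=\mathrm{Im}\big[(\mathbf R\times\boldsymbol\pi)\times\mathbf f\big],\qquad
\mathbf a\cdot D\mathbf y=(\boldsymbol\pi\times\mathbf b)\cdot(\mathbf a\times\mathbf r). \tag{A2}
$$

*Conservation of $\Lambda$.* For $\Lambda_0=\mathbf a\cdot\boldsymbol\ell$ we have $D\Lambda_0=0$, $\partial_{\boldsymbol\pi}\Lambda_0=\mathbf a\times\mathbf r$, and $\boldsymbol\partial\Lambda_0=i\mathbf R\times\boldsymbol\pi$. Equations (A1) and (A2) give $c\dot\Lambda_0=(\boldsymbol\sigma^*-2\mathbf a)\cdot D\mathbf y$. This cancels the derivative of the second term in Eq. (5.9).

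*Conservation of $K$.* Let $K_0=|\mathbf R\times\boldsymbol\pi|^2+2\mathbf a\cdot\mathbf y$. Since $\bar{\mathbf R}\times\mathbf g=-i\mathbf a\times\mathbf f$,

$$
D|\mathbf R\times\boldsymbol\pi|^2=2\,\mathrm{Im}\big[(\mathbf R\times\boldsymbol\pi)\cdot(\mathbf a\times\mathbf f)\big]=-2\mathbf a\cdot D\mathbf y ,
$$

so $DK_0=0$. Next, $\mathbf b\cdot\boldsymbol\ell=\Lambda_0\,\mathrm{Re}(\psi/\rho^2)$ and $\mathbf b\cdot(\mathbf a\times\boldsymbol\pi)=-\Lambda_0\,\mathrm{Im}(\psi/\rho^2)$. Therefore

$$
-2(\boldsymbol\pi\times\mathbf b)\cdot\partial_{\boldsymbol\pi}K_0=4\big[(\boldsymbol\pi\cdot\mathbf r)\,\mathbf b\cdot\boldsymbol\ell+(\boldsymbol\pi\cdot\mathbf a)\,\mathbf b\cdot(\mathbf a\times\boldsymbol\pi)\big]=-4D(\Lambda_0\,\mathrm{Re}\,\psi). \tag{A3}
$$

The operator $\boldsymbol\partial$ annihilates functions of $\mathbf R$, so

$$
\boldsymbol\partial K_0=2\boldsymbol\pi\times(\mathbf R\times\boldsymbol\pi)+(\psi+\bar\psi)\mathbf R-\bar\psi\bar{\mathbf R}-|\mathbf R|^2\bar{\mathbf f}.
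$$

As $\mathbf f\times\bar{\mathbf f}$ is imaginary and $\mathbf R\times\bar{\mathbf f}=2\mathbf R\times\mathbf g$,

$$
\mathrm{Re}(\mathbf f\times\boldsymbol\partial K_0)=2\,\mathrm{Re}\big[(D\psi)\,\mathbf R\times\boldsymbol\pi+\psi\,\mathbf R\times\mathbf g\big]=2D\mathbf w . \tag{A4}
$$

Equations (A3) and (A4) cancel the derivative of the last term in Eq. (5.10).

*Involution.* At order $c^0$, $\Lambda_0$ generates rotations about $\mathbf a$, which leave $K_0$ invariant. Thus $\mu\{\Lambda,K\}=T/c+O(c^{-2})$, and the Jacobi identity gives $DT=0$.

We evaluate $T$ on an orbit of $D$ that escapes to infinity. There $\boldsymbol\ell$ stays bounded, and $\partial_{\boldsymbol\pi}\Lambda_0$ and $\partial_{\boldsymbol\pi}K_0$ are $O(r)$. Further, $\mathbf w$, $\mathbf y$, and $\partial_{\mathbf a}\mathbf y$ are $O(r^{-1})$, while $\partial_{\mathbf r}\mathbf y=O(r^{-2})$ and $\mathbf b=O(r^{-3})$. All terms containing $\psi$ therefore tend to zero. By Eq. (5.1), the remainder is

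$$
2\boldsymbol\sigma^*\cdot\Big[(\boldsymbol\pi\times\mathbf a)\times(\boldsymbol\pi\times\boldsymbol\ell)+\boldsymbol\ell\times\big(\boldsymbol\pi\times(\mathbf a\times\boldsymbol\pi)\big)\Big],
$$

which vanishes because $\boldsymbol\pi\cdot\boldsymbol\ell=0$. At fixed position and spins, $T$ is a polynomial in $\boldsymbol\pi$ that vanishes on an open set of escaping velocities. Hence $T=0$ identically.
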